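\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Viscous Approximations of Contractive Semigroups\\ for Conservation Laws with Discontinuous Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar conservation law whose flux jumps at one point generates many $L^1$-contractive semigroups, which Andreianov, Karlsen and Risebro described by means of maximal dissipative germs. Special families of germs are known to come from a regularized PDE. We prove that all germs do, for fluxes of arbitrary shape. Every germ semigroup is a limit of Kruzhkov semigroups with smooth fluxes and uniformly bounded wave speeds. It is also a vanishing viscosity limit in which the flux is left unchanged, and the viscosity is the standard one outside a shrinking neighborhood of the interface. Conversely, these approximations have no other limits.
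\end{abstract}

\section{Introduction}

We study the scalar conservation law
\begin{equation}\label{cl}
u_t+f(x,u)_x=0,\qquad u(0,\cdot)=\bar u,\qquad\qquad
f(x,u)=\begin{cases} f_\ell(u)&\hbox{if } x<0,\\ f_r(u)&\hbox{if } x>0.\end{cases}
\end{equation}
On either side of the interface $x=0$, Kruzhkov's entropy conditions \cite{K} decide which shocks are admissible. They say nothing about the jump at the interface, and different choices there lead to different $L^1$-contractive semigroups \cite{AMG}. Andreianov, Karlsen and Risebro \cite{AKR} organized these choices into a general theory, in which a semigroup is labelled by its set of admissible steady jumps, called a germ.

This theory is axiomatic, and it leaves a basic question: which germs are actually produced by a vanishing viscosity? For bell-shaped fluxes, the germs called $(A,B)$-connections are obtained in \cite{AKR} from suitably adapted viscosities. A general germ is reached there only through a numerical scheme. To our knowledge, the question has remained open for fluxes of general shape. We show that the answer is: all of them.

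Our standing assumptions are the following.
\begin{itemize}
\item[{\bf (A1)}] {\it The functions $f_\ell,f_r:[0,1]\to\R$ are Lipschitz continuous with constant $L>0$.}
\item[{\bf (A2)}] {\it $f_\ell(0)=f_r(0)=0$ and $f_\ell(1)=f_r(1)=c^*$.}
\end{itemize}
The second is the usual condition making $[0,1]$ an invariant region. The fluxes may have infinitely many extrema, and may be constant on intervals. We work on the domain
$$\D=\{u\in L^1(\R)\,;\ 0\le u\le 1\}.$$
Let $q_\ell(u,k)=\sign(u-k)\bigl(f_\ell(u)-f_\ell(k)\bigr)$, and define $q_r(u,k)$ and $q(x,u,k)$ in the same way. For two pairs $P=(a,b)$ and $P'=(a',b')$, set
$$D(P,P')=q_\ell(a,a')-q_r(b,b').$$

\begin{definition}\label{d:germ}
A {\bf germ} is a set $\G\subset[0,1]^2$ such that
\begin{equation}\label{germ}
f_\ell(a)=f_r(b)\quad\hbox{for all }(a,b)\in\G,\qquad\qquad D(P,P')\ge0\quad\hbox{for all }P,P'\in\G.
\end{equation}
It is {\bf maximal} if no other germ contains it. In this case, a {\bf $\G$-entropy solution} of (\ref{cl}) is a function $u\in C([0,\infty[\,;\D)$ which is a Kruzhkov entropy solution for $x<0$ and for $x>0$, and whose pair of traces at $x=0$ lies in $\G$ for a.e.\ $t$.
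\end{definition}

In \cite{AKR} these sets are called $L^1$-dissipative germs. Traces are discussed in Section~\ref{s:2}. The $\G$-entropy solution is unique, and we denote it by $S^\G_t\bar u$. Its existence for every $\bar u\in\D$ will be part of our conclusions, so we do not assume that $\G$ is complete in the sense of \cite{AKR}.

We shall approximate (\ref{cl}) by equations of the form
\begin{equation}\label{reg}
u_t+F(x/\ve,u)_x=\ve\,B(x/\ve,u)_{xx},
\end{equation}
where the derivatives act on the composed functions.

\begin{definition}\label{d:layer}
A {\bf layer} of radius $R\ge1$ is a pair $(F,B)$ of functions on $\R\times[0,1]$, of one of the following two types.
\begin{itemize}
\item[(i)] {\bf Inviscid:} $B\equiv0$, $F\in C^\infty$, $F(y,0)=0$, $F(y,1)=c^*$, and $F(y,u)=f(y,u)$ for $|y|\ge R$.
\item[(ii)] {\bf Viscous:} $F=f$, $B\in C^\infty$, $B_u>0$, $B(y,0)=0$, $B(y,1)=1$, and $B(y,u)=u$ for $|y|\ge R$.
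\end{itemize}
\end{definition}

In both cases (\ref{reg}) generates a contractive semigroup on $\D$. Given layers $(F_n,B_n)$ and numbers $\ve_n>0$, we call $S^n$ the corresponding semigroups. We write $S^n\to S$ if
\begin{equation}\label{conv}
\lim_{n\to\infty}\ \sup_{t\in[0,T]}\|S^n_t\bar u-S_t\bar u\|_{L^1}=0\qquad\hbox{for all }\bar u\in\D,\ T>0.
\end{equation}
The first result concerns the smoothing of the flux.

\begin{theorem}\label{t:1}
Assume {\bf (A1)-(A2)}, with $f_\ell,f_r\in C^\infty$, and let $\G$ be a maximal germ. There exist inviscid layers $(F_n,0)$ of radius $R_n$, with $|\partial_uF_n|\le 8L$, such that $S^n\to S^\G$ whenever $\ve_nR_n\to0$.
\end{theorem}

Our main result shows that the flux need not be modified at all.

\begin{theorem}\label{t:2}
Assume {\bf (A1)-(A2)}, and let $\G$ be a maximal germ. There exist viscous layers $(f,B_n)$ of radius $R_n$ with the following property. If $\ve_nR_n\to0$, then for every $\bar u\in\D$ the solutions of
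\begin{equation}\label{visc}
u_t+f(x,u)_x=\ve_n\,B_n(x/\ve_n,u)_{xx},\qquad u(0,\cdot)=\bar u,
\end{equation}
converge to $S^\G_t\bar u$ in the sense of (\ref{conv}).
\end{theorem}

Each equation (\ref{visc}) is uniformly parabolic, and its right hand side equals $\ve_nu_{xx}$ for $|x|\ge\ve_nR_n$. The function $\ve_nB_n$ tends to zero uniformly, although its $x$-derivative is not small inside the layer. The shape $B_n$ depends on $n$. We do not claim that one fixed $B$ reproduces a given germ exactly.

A converse statement completes the picture.

\begin{theorem}\label{t:3}
Assume {\bf (A1)-(A2)}. Let $(F_n,B_n)$ be any layers of radius $R_n$, with $\sup_n\|F_n\|_{L^\infty}<\infty$, and let $\ve_nR_n\to0$. Then a subsequence of $(S^n)$ converges to $S^\G$, for some maximal germ $\G$.
\end{theorem}

The germ semigroups are therefore exactly the vanishing viscosity limits of the form (\ref{visc}). The existence of such an approximation does not distinguish any germ from the others.

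Section~\ref{s:2} collects background material. In Section~\ref{s:3} we prove Theorem~\ref{t:3}, and reduce the other two theorems to the construction of finitely many steady profiles. Theorem~\ref{t:1} is proved in Section~\ref{s:4}, and Theorem~\ref{t:2} in Sections~\ref{s:5} and \ref{s:6}.

The idea behind Theorem~\ref{t:2} is as follows. Take finitely many pairs $(a_j,b_j)\in\G$, with fluxes $c_j=f_\ell(a_j)=f_r(b_j)$. We seek a single $B$ for which each $a_j$ is joined to $b_j$ by a steady solution $U_j$, up to a small error. The functions $W_j(y)=B(y,U_j(y))$ should then satisfy
$$W_j'=f(y,U_j)-c_j.$$
Think of $y$ as time and of the $W_j$ as particles. They start in the order of the $a_j$ and must end in the order of the $b_j$. When two particles meet, the one with the larger flux moves down relative to the other. The inequality in (\ref{germ}) says precisely that every required exchange has this direction.

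The difficulty is to perform all exchanges with one $B$. A particle which has left the state $a_j$ is no longer at rest, and since $f$ is prescribed we cannot create a new equilibrium to hold it. We therefore move one particle at a time, and send it so far below the remaining ones that it cannot return before their sorting is finished. The stages of this process have rapidly decreasing lengths. All of them are then compressed into the interface by the scaling $x=\ve y$.

The standard viscosity $\ve u_{xx}$ selects one particular germ \cite{Di,AKR}. For its convergence in more general settings, see \cite{AM,BGS,GS,Mi}. Vanishing capillarity limits for bell-shaped fluxes were determined in \cite{AC1}, and flux constraints were obtained from a thin region of reduced flux in \cite{CG}. For fluxes of general shape, the closest earlier work is that of Andreianov and Canc\`es \cite{AC2}; see also the survey \cite{A}. They construct germs from monotone transmission maps, possibly combined with a flux limitation. At the end of Section~\ref{s:6} we give a germ which no transmission map alone generates. Forcadel, Imbert and Monneau \cite{FIM} classified maximal complete germs for coercive fluxes, and approximated them by finite volume schemes. Cardaliaguet \cite{C} showed that, for strictly concave fluxes, germs describe all contractive semigroups.

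Our passage to the limit follows \cite{AKR}: solutions are compared with steady states, as in the adapted entropy inequalities of \cite{BJ,AP,BKT}. The new ingredients are the constructions in Sections~\ref{s:4}--\ref{s:6}.

\section{Review of conservation laws with discontinuous flux}\label{s:2}

Set $V_\ell(u)=\int_0^u|f_\ell'(s)|\,ds$ and $V_r(u)=\int_0^u|f_r'(s)|\,ds$. The following trace theorem is due to Panov \cite[Theorem 1.4]{P}; see \cite[Section 2]{AKR} for this formulation.

\begin{theorem}\label{t:21}
Let $u:\R_+\times\R\to[0,1]$ be an entropy solution of (\ref{cl}) for $x<0$ and for $x>0$. There exists a measurable map $P_u=(u_\ell,u_r):\R_+\to[0,1]^2$ such that, for all $0<t_1<t_2$,
$$\lim_{h\to0+}\frac1h\int_{t_1}^{t_2}\!\!\int_0^h\Big\{\big|V_\ell(u(t,-x))-V_\ell(u_\ell(t))\big|+\big|V_r(u(t,x))-V_r(u_r(t))\big|\Big\}\,dx\,dt=0.$$
\end{theorem}

We call $P_u$ the pair of traces. Observe that
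$$|q_\ell(u,v)-q_\ell(u',v')|\le|V_\ell(u)-V_\ell(u')|+|V_\ell(v)-V_\ell(v')|,$$
and similarly for $q_r$. Hence fluxes and entropy fluxes have strong traces. The value $u_\ell(t)$ is determined only up to an interval on which $f_\ell$ is constant, and likewise $u_r(t)$. This ambiguity affects neither condition in (\ref{germ}), so it does not affect membership in a maximal germ.

\begin{theorem}\label{t:22} {\rm \cite[Theorem 3.11]{AKR}}
If $\G$ is a maximal germ and $u,v$ are $\G$-entropy solutions, then $\|u(t)-v(t)\|_{L^1}\le\|u(0)-v(0)\|_{L^1}$ for all $t\ge0$.
\end{theorem}

We shall also use the following standard consequence of Theorem~\ref{t:21}.

\begin{lemma}\label{l:21}
Let $u,v$ be as in Theorem~\ref{t:21}. If $u$ is a weak solution of (\ref{cl}) on $\R_+\times\R$, then $f_\ell(u_\ell)=f_r(u_r)$ for a.e.\ $t$. If
\begin{equation}\label{kato0}
|u-v|_t+q(x,u,v)_x\le0
\end{equation}
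in the sense of distributions on $\R_+\times\R$, then $D(P_u(t),P_v(t))\ge0$ for a.e.\ $t$.
\end{lemma}

\noindent{\bf Proof.} Use the test functions $\xi(t)\,(1-|x|/h)_+$, with $0\le\xi\in C^\infty_c(]0,\infty[)$, and let $h\to0$. \qed

We now turn to (\ref{reg}). Fix a layer and $\ve>0$, and write the equation as
$$u_t+J[u]_x=0,\qquad\qquad J[u]=F(x/\ve,u)-\ve\,B(x/\ve,u)_x.$$
For an inviscid layer, ``solution'' means entropy solution in the sense of \cite{K}. For a viscous layer it means weak solution with $u_x\in L^2_{loc}$. In both cases $u\equiv0$ and $u\equiv1$ are solutions, and every $\bar u\in\D$ gives a solution $u\in C([0,\infty[\,;\D)$. In the inviscid case this is Kruzhkov's theorem. In the viscous case one smooths $f$, keeping its values at $u=0,1$, applies the classical theory \cite[Chapter V]{LSU}, and passes to the limit by the maximum principle and the energy estimate.

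\begin{definition}\label{d:comp}
A function $v:\R\to[0,1]$ is a {\bf comparison function} if $J[v]$ has bounded variation and, in addition:
\begin{itemize}
\item for a viscous layer, $v$ is Lipschitz continuous;
\item for an inviscid layer, $v$ is piecewise smooth and $J[v]$ is smooth; near each jump of $v$, the flux $F$ does not depend on the space variable and the jump is an entropy admissible shock of speed zero.
\end{itemize}
Its {\bf defect} is $\TV J[v]$. A {\bf profile} is a comparison function $U$ for $\ve=1$ which is constant for $y\le-R$ and for $y\ge R$. The pair $(U(-R),U(R))$ gives its {\bf end states}.
\end{definition}

If $U$ is a profile, then $U(x/\ve)$ is a comparison function for (\ref{reg}), with the same defect.

\begin{lemma}\label{l:22}
Let $I$ be an open interval, and let $u$ solve (\ref{reg}) on $\R_+\times I$, with values in $[0,1]$. Let $v$ be another such solution, or a comparison function. Set $\mu=0$ in the first case and $\mu=|J[v]_x|$ in the second. Then, in the sense of distributions on $\R_+\times I$,
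\begin{equation}\label{kato}
|u-v|_t+\Big[\sign(u-v)\big(J[u]-J[v]\big)\Big]_x\le\mu.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} For an inviscid layer, a comparison function is a steady entropy solution with the smooth source $J[v]_x$. Hence (\ref{kato}) follows from Kruzhkov's doubling of variables \cite{K}.

For a viscous layer, set $z=u-v$ and $s_\kappa(z)=\max\{-1,\min\{1,z/\kappa\}\}$. Test the equation for $z$ with $s_\kappa(z)\varphi$, where $\varphi\ge0$ is smooth with compact support. The source contributes at most $\int\varphi\,d\mu$. Since $f$ is Lipschitz in $u$, $B$ is smooth and $B_u>0$, one has
$$\big(J[u]-J[v]\big)z_x\le C\,|z|\,(1+|v_x|)\,|z_x|.$$
The only term containing $s'_\kappa$ therefore satisfies
$$\iint\big(J[u]-J[v]\big)\,s_\kappa'(z)\,z_x\,\varphi\ \le\ C\iint_{\{0<|z|<\kappa\}}(1+|v_x|)\,|z_x|\,\varphi .$$
The right hand side tends to zero as $\kappa\to0$, by dominated convergence. This gives (\ref{kato}). \qed

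Since $B$ is nondecreasing in $u$, the flux in (\ref{kato}) can be written as
\begin{equation}\label{kflux}
\sign(u-v)\big(F(x/\ve,u)-F(x/\ve,v)\big)-\ve\,\big|B(x/\ve,u)-B(x/\ve,v)\big|_x .
\end{equation}
Using test functions which increase to $1$, we see that (\ref{reg}) generates an $L^1$-contractive semigroup on $\D$. In the same way, if the initial datum $\bar u\in\D$ is a comparison function, then
\begin{equation}\label{tlip}
\|u(t)-\bar u\|_{L^1}\le t\cdot\TV J[\bar u].
\end{equation}

\section{Compactness and a convergence criterion}\label{s:3}

We begin with the proof of Theorem~\ref{t:3}. Set $\delta_n=\ve_nR_n$. We may assume $\ve_n\le\delta_n\le1$.

\step{1} Let $\bar u\in\D$ be smooth, with compact support in $\R\setminus\{0\}$, and set $u^n(t)=S^n_t\bar u$. For large $n$, $\bar u$ vanishes on $[-\delta_n,\delta_n]$. It is then a comparison function, with defect at most
$$C_0=L\|\bar u_x\|_{L^1}+\|\bar u_{xx}\|_{L^1}.$$
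By (\ref{tlip}) and the contraction property,
\begin{equation}\label{tl}
\|u^n(t+s)-u^n(t)\|_{L^1}\le C_0s .
\end{equation}
Thus $J[u^n]_x=-u^n_t$ is a measure of mass at most $C_0T$ on $]0,T[\,\times\R$. This yields
\begin{equation}\label{jl}
\int_0^T\!\!\int\big|J[u^n](t,x+h)-J[u^n](t,x)\big|\,dx\,dt\le C_0T|h|.
\end{equation}

\step{2} We convert (\ref{jl}) into a local bound on the variation, in the spirit of \cite{BGKT}. Let $0\le\phi\in C^\infty_c(\R\setminus\{0\})$. For $n$ large and $|h|$ small, the translate $u^n(t,x+h)$ solves the same equation as $u^n$ near the support of $\phi$. By (\ref{kato}) and (\ref{jl}), for $t\le T$,
\begin{equation}\label{bv}
\int\phi(x)\,|u^n(t,x+h)-u^n(t,x)|\,dx\le\big(\|\phi\|_{L^\infty}\|\bar u_x\|_{L^1}+\|\phi'\|_{L^\infty}C_0T\big)|h|.
\end{equation}

To control the tails, take a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $[-1,1]$ and $\psi=1$ outside $[-2,2]$. Recall that $|f(x,u)|\le Lu$ and $\|u^n(t)\|_{L^1}\le\|\bar u\|_{L^1}$. For $r\ge1$, the equation gives
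\begin{equation}\label{tail}
\int\psi(x/r)\,u^n(t,x)\,dx\le\int\psi(x/r)\,\bar u(x)\,dx+\frac tr\big(L\|\psi'\|_{L^\infty}+\|\psi''\|_{L^\infty}\big)\|\bar u\|_{L^1}.
\end{equation}

\step{3} By (\ref{tl}), (\ref{bv}), (\ref{tail}) and the bound $0\le u^n\le1$, the sequence $(u^n)$ is relatively compact in $C([0,T];L^1)$. The data considered in step 1 are dense in $\D$, and all $S^n_t$ are contractions. A diagonal argument thus gives a subsequence along which $S^n\to S$, where $S$ is a contractive semigroup on $\D$ with continuous trajectories.

The fluxes $F_n(x/\ve_n,\cdot)$ are uniformly bounded and coincide with $f(x,\cdot)$ for $|x|\ge\delta_n$. Moreover $0\le\ve_nB_n\le\ve_n$. We can therefore pass to the limit in (\ref{reg}), and in (\ref{kato}) with the flux written as in (\ref{kflux}). It follows that every trajectory of $S$ is a weak solution of (\ref{cl}), and that any two trajectories satisfy (\ref{kato0}). Taking $v$ constant on intervals away from the origin, we also see that trajectories are entropy solutions for $x<0$ and for $x>0$.

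\step{4} Let $u,v$ be trajectories of $S$. For each $s\ge0$, the function $u(\cdot+s)$ is a trajectory as well. Lemma~\ref{l:21} gives $D(P_u(t+s),P_v(t))\ge0$ for a.e.\ $t$. Exchanging $u$ and $v$ and using Fubini's theorem, we obtain
$$D(P_u(t),P_v(t'))\ge0\qquad\hbox{for a.e. }(t,t')\in\R_+\times\R_+ .$$
Since $D$ is continuous, the union of the essential ranges of all the maps $P_u$ is a germ. By Zorn's lemma it is contained in a maximal germ $\G$. Every trajectory of $S$ is then a $\G$-entropy solution, so $S=S^\G$ by Theorem~\ref{t:22}. \qed

The limit can be identified by looking only at profiles.

\begin{lemma}\label{l:31}
In the setting of Theorem~\ref{t:3}, let $\G$ be a maximal germ. Assume that for every $P\in\G$ there exist profiles $U_n$ of the layers $(F_n,B_n)$, whose end states tend to $P$ and whose defects tend to zero. Then $S^n\to S^\G$.
\end{lemma}

\noindent{\bf Proof.} Let $S$ be the limit of a subsequence, as in step 3 above, and let $u$ be one of its trajectories. Given $P=(a,b)\in\G$, apply (\ref{kato}) with the comparison functions $v_n(x)=U_n(x/\ve_n)$. They converge a.e.\ to the function $v$ equal to $a$ for $x<0$ and to $b$ for $x>0$. Since the defects tend to zero, $u$ and $v$ satisfy (\ref{kato0}). By Lemma~\ref{l:21},
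$$D(P_u(t),P)\ge0\qquad\hbox{for a.e. }t.$$
For a.e.\ $t$ this holds simultaneously for all $P$ in a countable dense subset of $\G$, hence for all $P\in\G$. Since also $f_\ell(u_\ell)=f_r(u_r)$, the set $\G\cup\{P_u(t)\}$ is a germ. By maximality, $P_u(t)\in\G$. Thus $S=S^\G$, and the whole sequence converges. \qed

Applying Lemma~\ref{l:31} to finite $(1/n)$-nets of $\G$, we reduce Theorems~\ref{t:1} and \ref{t:2} to the following statement, for the respective type of layer.
\begin{itemize}
\item[{\bf (P)}] {\it Given $(a_1,b_1),\dots,(a_N,b_N)\in\G$ and $\eta>0$, there exists one layer with profiles $U_1,\dots,U_N$ such that
$$|U_j(-R)-a_j|<\eta,\qquad|U_j(R)-b_j|<\eta,\qquad\TV J[U_j]\le7\eta .$$
In the inviscid case we also require $|F_u|\le8L$.}
\end{itemize}

Both constructions start from the same preparation. Set $c_j=f_\ell(a_j)=f_r(b_j)$. Choose $\rho>0$ so that $\rho<\eta$, $L\rho<\eta$, and $2\rho$ is smaller than every nonzero distance $|a_j-a_k|$ or $|b_j-b_k|$. Then choose distinct points $\hat a_1,\dots,\hat a_N$ and distinct points $\hat b_1,\dots,\hat b_N$ in $]0,1[\,$, with
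$$|\hat a_j-a_j|<\rho,\qquad|\hat b_j-b_j|<\rho .$$
Relabel the indices so that $\hat b_1<\cdots<\hat b_N$. The choice of $\rho$ ensures that $b_1\le\cdots\le b_N$, and that $\hat a_k<\hat a_j$ implies $a_k\le a_j$. We claim that
\begin{equation}\label{order}
j<k\quad\hbox{and}\quad\hat a_k<\hat a_j\qquad\Longrightarrow\qquad c_k\le c_j .
\end{equation}
Indeed, if $c_j\ne c_k$, then $a_j\ne a_k$ and $b_j\ne b_k$. Hence $a_k<a_j$ and $b_j<b_k$, and (\ref{germ}) gives
$$0\le D\big((a_j,b_j),(a_k,b_k)\big)=2(c_j-c_k).$$

\section{Approximating a contractive semigroup by smooth fluxes}\label{s:4}

To obtain Theorem~\ref{t:1}, we prove {\bf (P)} for inviscid layers. Call {\it configuration} a pair $(g,z)$, where $g\in C^\infty([0,1])$ satisfies
$$g(0)=0,\qquad g(1)=c^*,\qquad|g'|\le8L,$$
and $z=(z_1,\dots,z_N)$ consists of distinct points of $]0,1[\,$. We shall join $(f_\ell,\hat a)$ to $(f_r,\hat b)$ by smooth deformations and admissible shocks.

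\step{1} Suppose that the points of two configurations $(g^0,z^0)$ and $(g^1,z^1)$ are in the same order. Take a smooth increasing diffeomorphism $\psi$ of $[0,1]$ with $\psi(z_j^0)=z_j^1$ for all $j$. For $s\in[0,1]$, define
\begin{equation}\label{hom}
\psi_s(u)=(1-s)u+s\psi(u),\qquad g^s(\psi_s(u))=(1-s)g^0(u)+sg^1(\psi(u)),\qquad z^s_j=\psi_s(z^0_j).
\end{equation}
Differentiating in $u$ gives
$$|(g^s)'(\psi_s(u))|\,\psi_s'(u)\le8L\big(1-s+s\psi'(u)\big)=8L\,\psi'_s(u).$$
Thus $(g^s,z^s)$ is a smooth path of configurations. Along it, each value $g^s(z^s_j)$ is an affine function of $s$.

\step{2} List the indices in order of increasing $\hat a_j$. We rearrange this list into $1,2,\dots,N$ as follows. For $j=1,2,\dots,N$ in turn, move $j$ towards the beginning of the list, exchanging it successively with each $k>j$ such that $\hat a_k<\hat a_j$. By (\ref{order}), $c_k\le c_j$ at every exchange.

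Consider one exchange of $j$ with $k$. Write the current list with $j$ on both sides of $k$, replace each index $i$ by $c_i$, and add the values $0$ and $c^*$ at the two ends. We obtain a sequence
\begin{equation}\label{seq}
0,\ c_1,\dots,c_{j-1},\ \dots,\ c_j,\ c_k,\ c_j,\ \dots,\ c^* .
\end{equation}
We claim that its total variation is at most $7L$. All its terms lie in the range of $f_\ell$, which has length at most $L$. Delete the two copies of $c_j$. The initial part $0,c_1,\dots,c_{j-1}$ consists of values of $f_r$ at a nondecreasing sequence of points, so its variation is at most $L$. The remaining part consists of values of $f_\ell$ at a nondecreasing sequence of points, and also has variation at most $L$. The increment between the two parts is at most $L$. Finally, reinserting each copy of $c_j$ adds at most $2L$. This proves the claim.

\step{3} By this bound, we can assign increasing nodes in $[0,1]$ to the terms of (\ref{seq}), the first at $0$ and the last at $1$, so that the piecewise affine interpolant has all slopes strictly smaller than $8L$ in absolute value. Hence there is a smooth interpolant $g$, monotone between consecutive nodes, with $|g'|\le8L$.

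Let $z^+$ be the vector of nodes in which $j$ occupies the upper of its two places, and $z^-$ the one in which it occupies the lower. The configurations $(g,z^+)$ and $(g,z^-)$ have the orders before and after the exchange. Since $c_k\le c_j$,
$$g(z_j^-)=g(z_j^+)=c_j,\qquad\qquad g\le c_j\quad\hbox{on }[z^-_j,z^+_j].$$
By Oleinik's condition, the downward jump from $z_j^+$ to $z_j^-$ is an admissible shock of speed zero for the flux $g$.

\step{4} Let $m$ be the number of exchanges, and let $(g_i,z^{i,\pm})$, $1\le i\le m$, be the corresponding configurations. By step 1, there are $m+1$ smooth paths
$$(f_\ell,\hat a)\to(g_1,z^{1,+}),\qquad(g_1,z^{1,-})\to(g_2,z^{2,+}),\qquad\dots,\qquad(g_m,z^{m,-})\to(f_r,\hat b).$$
If $m=0$, there is a single path from $(f_\ell,\hat a)$ to $(f_r,\hat b)$. Run through these paths on the intervals $[0,1],\dots,[m,m+1]$, using a smooth nondecreasing parameter $s=s(y)$ which is constant near the ends of each interval. Extend by $(f_\ell,\hat a)$ for $y<0$ and by $(f_r,\hat b)$ for $y>m+1$. Call $\big(F(y,\cdot),U(y)\big)$ the resulting configuration.

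Then $(F,0)$ is an inviscid layer of radius $m+1$, with $|F_u|\le8L$. By step 3, each $U_j$ is a profile, with end states $(\hat a_j,\hat b_j)$. The function $J[U_j]=F(y,U_j)$ is monotone on the first and on the last interval, and equals $c_j$ in between. Therefore
$$\TV J[U_j]\le|f_\ell(\hat a_j)-c_j|+|f_r(\hat b_j)-c_j|<2\eta .$$
This proves {\bf (P)}, and hence Theorem~\ref{t:1}. \qed

\section{A sorting lemma}\label{s:5}

In the viscous case it is convenient to work with the inverse of $B(y,\cdot)$, and to postpone its normalization. Let $\HH$ be the set of smooth maps $H:\R\to\,]0,1[$ with $H'>0$. Any finite set of strictly increasing data, with values in $]0,1[\,$, can be interpolated by a map in $\HH$.

\begin{lemma}\label{l:51}
Let $\hat a_1,\dots,\hat a_N\in\,]0,1[$ be distinct, and let $c_1,\dots,c_N$ satisfy (\ref{order}) and $|f_\ell(\hat a_j)-c_j|<\eta$. Then there exist $T>0$, a piecewise constant map $y\mapsto H(y,\cdot)\in\HH$ on $[-T,0]$ with finitely many jumps, points $y_j\in[-T,0]$, and Lipschitz solutions of
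\begin{equation}\label{ode}
W_j'=f_\ell\big(H(y,W_j)\big)-\gamma_j(y),\qquad\qquad
\gamma_j(y)=\begin{cases}f_\ell(\hat a_j)&\hbox{if }y<y_j,\\ c_j+2\eta&\hbox{if }y>y_j,\end{cases}
\end{equation}
such that
\begin{itemize}
\item[(i)] $W_j(-T)<W_k(-T)$ if and only if $\hat a_j<\hat a_k$;
\item[(ii)] $W_1(0)<W_2(0)<\cdots<W_N(0)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Whatever the choice of $H$, all solutions of (\ref{ode}) satisfy
\begin{equation}\label{speed}
|W_j'|\le M=2L+3\eta .
\end{equation}
We argue by induction on $N$. For $N=1$ any choice will do.

\step{1} Apply the inductive hypothesis to the indices $2,\dots,N$. This gives $H$ and $W_2,\dots,W_N$ on an interval $[-T',0]$. Set
$$w_k=W_k(-T'),\qquad\qquad w_*=\min_{k\ge2}\,\min\{w_k,W_k(0)\}-MT'-1 .$$
On $[-T',0]$, let $W_1$ be the solution of
$$W_1'=f_\ell(H(y,W_1))-c_1-2\eta,\qquad W_1(-T')=w_* .$$
By (\ref{speed}), $W_1(0)\le w_*+MT'<W_2(0)$. Thus (ii) holds. To obtain (i), we distinguish two cases.

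\step{2} CASE 1: $\hat a_1<\hat a_k$ for every $k\ge2$. Since $w_*<w_k$ for every $k\ge2$, we can take $T=T'$ and $y_1=-T$.

\step{3} CASE 2: some $\hat a_k$ is smaller than $\hat a_1$. Let $k_1,\dots,k_m$ be all such indices, in order of decreasing $\hat a_k$. By (\ref{order}),
\begin{equation}\label{cki}
c_{k_i}\le c_1\qquad\hbox{for }i=1,\dots,m.
\end{equation}
The points $w_k$ are ordered like the $\hat a_k$. We can therefore choose
$$\zeta_0>w_{k_1}>\zeta_1>w_{k_2}>\cdots>w_{k_m}>\zeta_m=w_*,$$
with $\zeta_0<w_k$ for every $k$ such that $\hat a_k>\hat a_1$. The interval $[\zeta_i,\zeta_{i-1}]$ contains $w_{k_i}$ and no other $w_k$. For each $i$, choose $H_i\in\HH$ such that
\begin{equation}\label{Hi}
H_i(w_k)=\hat a_k\quad\hbox{for all }k\ge2,\qquad\qquad H_i(\zeta_i)=\hat a_{k_i}-\sigma,\qquad H_i(\zeta_{i-1})=\hat a_{k_i}+\sigma .
\end{equation}
Here $\sigma>0$ is so small that these data are strictly increasing and lie in $]0,1[\,$, and that
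$$f_\ell<c_{k_i}+\eta\qquad\hbox{on }[\hat a_{k_i}-\sigma,\ \hat a_{k_i}+\sigma].$$
In view of (\ref{cki}), this implies
$$f_\ell(H_i(w))-c_1-2\eta\le-\eta\qquad\hbox{for all }w\in[\zeta_i,\zeta_{i-1}].$$
Hence the solution of $W'=f_\ell(H_i(W))-c_1-2\eta$ travels from $\zeta_{i-1}$ to $\zeta_i$ in a finite time $\tau_i$.

\step{4} Set $T=T'+\tau_1+\cdots+\tau_m$ and $y_1=-T$. Divide $[-T,-T']$ into consecutive intervals of lengths $\tau_1,\dots,\tau_m$, and set $H(y,\cdot)=H_i$ on the $i$-th one. The solution $W_1$ starting from $\zeta_0$ at $y=-T$ arrives at $w_*$ at $y=-T'$, where it joins the solution of step 1.

For $k\ge2$, set $W_k\equiv w_k$ on $[-T,-T']$. On this interval $\gamma_k=f_\ell(\hat a_k)$, so these constants solve (\ref{ode}) by (\ref{Hi}). Finally, (i) holds by the choice of $\zeta_0$. \qed

\section{Approximating a contractive semigroup by vanishing viscosity}\label{s:6}

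We now prove {\bf (P)} for viscous layers, which will establish Theorem~\ref{t:2}. Take $\hat a_j,\hat b_j,c_j$ as at the end of Section~\ref{s:3}, and apply Lemma~\ref{l:51}.

\step{1} By (i) and (ii), there exist $H_-,H_+\in\HH$ such that
$$H_-(W_j(-T))=\hat a_j,\qquad\qquad H_+(W_j(0))=\hat b_j\qquad\hbox{for all }j.$$
Let $H^{(1)},\dots,H^{(\nu)}$ be a list of $H_-$, $H_+$ and the finitely many maps $H(y,\cdot)$. Set
$$K=\max_j|W_j(-T)|+MT+1.$$
Modify each $H^{(i)}$ outside $[-K+1,K-1]$, so that it becomes a smooth increasing diffeomorphism from $[-K,K]$ onto $[0,1]$. By (\ref{speed}), this does not affect the solutions $W_j$.

\step{2} For $\delta>0$, choose smooth functions $\theta_i\ge0$ with $\sum_i\theta_i\equiv1$, such that
$$H^\delta(y,w)=\sum_{i=1}^\nu\theta_i(y)\,H^{(i)}(w)$$
equals $H_-$ for $y\le-T$, equals $H_+$ for $y\ge0$, and equals $H(y,\cdot)$ for all $y\in[-T,0]$ outside a set of measure at most $\delta$.

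Let $W^\delta_j$ solve (\ref{ode}) on $[-T,0]$ with $H^\delta$ in place of $H$, and with $W^\delta_j(-T)=W_j(-T)$. By (\ref{speed}) it remains in $[-K+1,K-1]$. If $C$ is a Lipschitz constant for all the maps $f_\ell\circ H^{(i)}$, Gronwall's lemma gives
$$|W_j^\delta(0)-W_j(0)|\le2L\delta\,e^{CT}.$$
We can thus fix $\delta$ so small that $|H_+(W^\delta_j(0))-b_j|<\rho$ for every $j$.

\step{3} Extend $W^\delta_j$ continuously by constants outside $[-T,0]$, and define
$$U_j(y)=H^\delta\big(y,W_j^\delta(y)\big),\qquad\qquad B(y,\cdot)=H^\delta(y,\cdot)^{-1}:[0,1]\to[-K,K].$$
The function $B$ is smooth, with $B_u>0$, $B(y,0)=-K$ and $B(y,1)=K$. Each $U_j$ is Lipschitz continuous. It equals $\hat a_j$ for $y\le-T$, and is constant for $y\ge0$, with $|U_j(0)-b_j|<\rho$. Since $B(y,U_j(y))=W^\delta_j(y)$, by (\ref{ode}) we have
\begin{equation}\label{JU}
f(y,U_j)-\frac d{dy}B(y,U_j)=
\begin{cases}
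f_\ell(\hat a_j)&\hbox{if }y<y_j,\\
c_j+2\eta&\hbox{if }y_j<y<0,\\
f_r(U_j(0))&\hbox{if }y>0.
\end{cases}
\end{equation}
The first and last values are within $\eta$ of $c_j$. Hence the function in (\ref{JU}) has total variation at most $6\eta$.

\step{4} It remains to normalize $B$. First replace $B$ and $U_j$ by
$$\frac{B(2Ky,u)+K}{2K}\qquad\hbox{and}\qquad U_j(2Ky).$$
This only rescales the variable $y$ in (\ref{JU}), and gives $B(y,0)=0$, $B(y,1)=1$. With $R_0=T/(2K)$, the new $B$ and $U_j$ are independent of $y$ on each of the half lines $y\le-R_0$ and $y\ge R_0$.

Next, take a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1/2,1/2]$ and vanishing outside $[-1,1]$. For $R\ge\max\{1,2R_0\}$, define
$$\widetilde B(y,u)=\chi(y/R)\,B(y,u)+\big(1-\chi(y/R)\big)\,u .$$
Then $(f,\widetilde B)$ is a viscous layer of radius $R$. On the half lines $\pm y\ge R_0$, the difference $B(y,U_j)-U_j$ is a constant $d_j^\pm$, with $|d^\pm_j|\le1$. Passing from $B$ to $\widetilde B$ thus changes the left hand side of (\ref{JU}) by $-R^{-1}\chi'(y/R)\,d_j^\pm$. This term has total variation at most $\|\chi''\|_{L^1}/R$, which is less than $\eta$ for $R$ large.

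The functions $U_j$ are therefore profiles of $(f,\widetilde B)$, with defect at most $7\eta$ and with end states within $\rho<\eta$ of $(a_j,b_j)$. This proves {\bf (P)}, and hence Theorem~\ref{t:2}. \qed

\noindent{\bf Remark 6.1.} One sequence of viscous equations can have all the semigroups $S^\G$ as limit points. Maximal germs are compact subsets of $[0,1]^2$. For each $m\ge1$, we can thus choose finitely many of them so that every maximal germ is within Hausdorff distance $1/m$ of a chosen one. Apply {\bf (P)} with $\eta=1/m$ to a finite $(1/m)$-net of each chosen germ. Arrange all the resulting layers in one sequence, and take $\ve_n=1/(nR_n)$. By Lemma~\ref{l:31}, every $S^\G$ is the limit of a subsequence.

\medskip
\noindent{\bf Remark 6.2.} Theorem~\ref{t:2} reaches germs which do not come from a transmission map. Let $\Gamma$ be a nondecreasing graph in $[0,1]^2$. Denote by $\Phi_\ell(a,p)$ the Godunov flux of $f_\ell$, equal to $\min_{[a,p]}f_\ell$ if $a\le p$ and to $\max_{[p,a]}f_\ell$ if $p\le a$. Define $\Phi_r$ similarly. The germ associated with $\Gamma$ in \cite{AC2}, without flux limitation, consists of the pairs $(a,b)$ such that
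$$f_\ell(a)=\Phi_\ell(a,p)=\Phi_r(p',b)=f_r(b)\qquad\hbox{for some }(p,p')\in\Gamma .$$
If $f_\ell'(a)<0<f_r'(b)$, these identities force $p=a$ and $p'=b$, so that $(a,b)\in\Gamma$.

Now take $f_\ell(u)=f_r(u)=\sin^2(2\pi u)$, and consider
$$P=\Big(\frac5{12},\frac7{12}\Big),\qquad\qquad P'=\Big(\frac56,\frac16\Big).$$
These pairs carry the fluxes $1/4$ and $3/4$, and $D(P,P')=1$. Hence they belong to a common maximal germ. Both satisfy $f_\ell'(a)<0<f_r'(b)$, but no nondecreasing graph contains them both. This germ is therefore not associated with any $\Gamma$. By Theorem~\ref{t:2}, it is nevertheless a vanishing viscosity limit.

\end{document}
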